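\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Fb}{\bar{\mathbb F}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title{The Walsh spectrum of quadratic APN-functions in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Most known infinite classes of quadratic APN-functions are given on $\F_{2^m}^r$ by combinations of monomials $X_s^{\sigma^i}X_{s'}^{\sigma^j}$, where $\sigma=2^k$ is a free parameter and $i,j\le d$. We show that the classical Walsh spectrum, which has been established for such classes one at a time, is forced by this shape. For any number of variables and any coefficients, every APN-function of this form has only bent and semibent components, provided that $2^k\ge r(d+1)+2$ and $m\ge 6r^2d(d+1)k$. In particular, in this range there is no infinite class with a non-classical spectrum. The proof determines the action of the Frobenius map on the zeros of a generic derivative. It then uses the syzygies of the ortho-derivative to construct an anisotropic quadratic form on the linear space of each component.
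\end{abstract}

\noindent\textbf{Mathematics Subject Classification (2020):} 94D10, 11T06, 14G15.

\section{Introduction}

Let $\V_n$ be a vector space of dimension $n$ over $\F_2$ with a nondegenerate inner product $\langle\,,\,\rangle$. The {\it Walsh transform} of $f:\V_n\to\F_2$ is
\[ \widehat f(u)=\sum_{x\in\V_n}(-1)^{f(x)+\langle u,x\rangle}. \]
If all its values lie in $\{0,\pm2^{(n+s)/2}\}$, then $f$ is {\it $s$-plateaued}. One calls $f$ {\it bent} if $s=0$, and {\it semibent} if $s$ is $1$ or $2$. The {\it components} of $F:\V_n\to\V_n$ are the functions $F_c=\langle c,F\rangle$, $c\ne0$. The values of their Walsh transforms form the {\it Walsh spectrum} $\mathcal W_F$, and the {\it nonlinearity} of $F$ is $NL(F)=2^{n-1}-\frac12\max_{W\in\mathcal W_F}|W|$. The function $F$ is {\it almost perfect nonlinear (APN)} if $F(x+u)+F(x)=b$ has at most two solutions whenever $u\neq0$. We refer to \cite{book} for the role of these notions in cryptography.

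For odd $n$, all components of a quadratic APN-function are semibent. For even $n$, a quadratic APN-function has the {\it classical spectrum} if all components are bent or semibent. This is not automatic, as examples in dimensions $6$ and $8$ show, and the nonlinearity can then be as low as $2^{n-2}$, see \cite{bl,bgkv}. No better lower bound than $2^{n-2}$ is known for quadratic APN-functions in general even dimension. For general restrictions on the spectrum see \cite{bk,bgkv}.

In contrast, every infinite class of quadratic APN-functions whose spectrum has been computed has the classical one. This was shown for the binomials in \cite{bbmm}, and for the functions of Carlet \cite{C11} and of Zhou and Pott \cite{zp} in \cite{tqlt}. Anbar, Kalayc\i\ and Meidl \cite{akm} treated these bivariate classes and Taniguchi's functions \cite{tani} with Bezout's theorem, looking for a common reason behind the phenomenon. The most widely applicable criterion so far is that a quadratic function which is $3$-to-$1$ apart from one point has the classical spectrum, see \cite{cgt,kkk}, and \cite{cal,gk} for applications. It has to be verified for each class, and it says nothing about classes not yet found. Whether an infinite class with a non-classical spectrum exists is a well-known open problem, see \cite{bgkv}.

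In this article we prove a result which depends only on the shape of the defining formula. Let $q=2^m$, $\sigma=2^k$ and $r,d\ge1$. We consider functions $F=(F^{(1)},\dots,F^{(r)}):\F_q^r\to\F_q^r$ with
\begin{equation}\label{shape}
F^{(t)}(X_1,\dots,X_r)=\sum_{s,s'=1}^r\ \sum_{i,j=0}^d c^{(t)}_{s,s',i,j}\,X_s^{\sigma^i}X_{s'}^{\sigma^j},\qquad c^{(t)}_{s,s',i,j}\in\F_q .
\end{equation}
For each $s$, count the pairs $(t,i)$ for which $X_s^{\sigma^i}$ is one of the two factors of a nonzero term of $F^{(t)}$. Let $\nu(F)$ be the largest of these $r$ numbers. Clearly $\nu(F)\le r(d+1)$.

\begin{theorem}\label{main}
Let $F$ be an APN-function of the form \eqref{shape}, and suppose that
\begin{equation}\label{range}
2^k\ge\nu(F)+2\qquad\text{and}\qquad m\ge 6r^2d(d+1)k .
\end{equation}
Then every component of $F$ is bent or semibent. Hence, if $n=rm$ is even, then $\mathcal W_F=\{0,\pm2^{n/2},\pm2^{(n+2)/2}\}$, exactly $2(2^n-1)/3$ components are bent, and $NL(F)=2^{n-1}-2^{n/2}$.
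\end{theorem}

The function is only required to be APN over the one field $\F_q$. No homogeneity, symmetry or condition on the coefficients is assumed. The theorem answers the above question negatively for formulas \eqref{shape} in the range \eqref{range}. It does not settle the question in general. In particular it does not cover $k=1$, values of $k$ comparable to $m$, or formulas involving the absolute trace.

Studying the APN-property of polynomials of small degree by counting points on varieties is a standard approach, see for instance \cite{rod}. In one variable, the quadratic polynomials which are APN over infinitely many extensions have been classified, and they come from the Gold functions \cite{exc}. In several variables there are many inequivalent classes, and our argument does not pass through a classification.

In Section \ref{tools} we prove a criterion for the classical spectrum in terms of a determinant, and a lemma on fixed vectors of finite groups. In Section \ref{spec} we combine them to prove Theorem \ref{main}, and we discuss the known classes and the univariate form.

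\section{Determinants, fixed vectors and the nonlinearity of quadratic APN-functions}
\label{tools}

For a quadratic function $F:\V_n\to\V_n$, the map
\[ B(u,y)=F(u+y)+F(u)+F(y)+F(0) \]
is bilinear and alternating. The component $F_c$ is $s$-plateaued, where $s\equiv n\bmod 2$ is the dimension of its {\it linear space}
\[ \Lambda_c=\{u\in\V_n\,:\,\langle c,B(u,y)\rangle=0\ \text{for all }y\in\V_n\}. \]
The function $F$ is APN if and only if for every $u\ne0$ the kernel of $B(u,\cdot)$ is $\{0,u\}$. In this case every $u\ne0$ lies in $\Lambda_c$ for exactly one $c\ne0$. Thus, if $n$ is even and $\dim\Lambda_c\le2$ for all $c\neq0$, then $(2^n-1)/3$ components are semibent and the others are bent. Our aim is therefore the inequality $\dim\Lambda_c\le2$.

\subsection{A criterion for the classical spectrum}

We will twice use Chevalley's theorem: a form of positive degree over a finite field has a nontrivial zero if the number of variables exceeds the degree.

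Let $F$ be a quadratic APN-function on $\V_n=\F_2^n$, $n\ge3$, with the dot product. Let $a=(a_1,\dots,a_n)^T$ be a vector of indeterminates and $R=\F_2[a_1,\dots,a_n]$. We denote by $M=M(a)$ the matrix of $y\mapsto B(a,y)$. Its entries are linear forms, and $Ma=0$ in $R^n$ because $B$ is alternating.

The vector $\pi$ in the next lemma represents the {\it ortho-derivative} of $F$, see \cite{ccp,gor}. Part (i) is known. Part (ii) is a variant of the Hilbert--Burch theorem \cite[Section 20.4]{eis}, for which we give a direct proof.

\begin{lemma}\label{syz}
There is a vector $\pi\in R^n$ of forms of degree $n-2$ such that the adjugate of $M$ is $\adj M=a\,\pi^T$. It has the following properties.
\begin{itemize}
\item[(i)] If $c\ne0$ and $0\ne u\in\Lambda_c$, then $\pi(u)=c$.
\item[(ii)] If $\Phi\in R^n$ is a vector of quadratic forms with $\pi^T\Phi=0$ in $R$, then $\Phi=My$ for a vector $y\in R^n$ of linear forms.
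\end{itemize}
\end{lemma}

\begin{proof}
For $0\ne u\in\F_2^n$ the matrix $M(u)$ has rank $n-1$. Hence over the quotient field of $R$ the matrix $M$ has rank $n-1$, and its kernel is spanned by $a$. The columns of $\adj M$ lie in this kernel. As the $a_i$ are coprime, $\adj M=a\pi^T$ with $\pi\in R^n$ homogeneous of degree $n-2$. From $(\adj M)M=0$ we get $\pi^TM=0$, and from $\adj M(u)\ne0$ we get $\pi(u)\ne0$. This proves (i).

The entries of $\pi$ have no common irreducible factor. Indeed, such a factor would be a form of degree at most $n-2$, and it would vanish at some $u\ne0$ by Chevalley's theorem. Consequently, for every irreducible $f\in R$ some minor $a_i\pi_j$ of $M$ of order $n-1$ is a unit in the localization $R_{(f)}$.

Now let $\pi^T\Phi=0$. Then $My=\Phi$ is solvable over the quotient field, and Cramer's rule applied to this minor gives a solution $y_f\in R_{(f)}^n$. Two solutions differ by a multiple of $a$, so $\omega=a\wedge y_f$ does not depend on $f$. Since $R=\bigcap_fR_{(f)}$, we have $\omega\in\bigwedge^2R^n$, and clearly $a\wedge\omega=0$. As $n\ge3$, the Koszul complex of $a_1,\dots,a_n$ is exact at $\bigwedge^2R^n$, see \cite[Chapter 17]{eis}. Therefore $\omega=a\wedge y$ for some $y\in R^n$. Then $y-y_f$ is a multiple of $a$, so $My=\Phi$. Finally we replace $y$ by its homogeneous part of degree $1$.
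\end{proof}

The determinant of $M$ is zero. We now perturb $M$ and look at the first term of the determinant which does not vanish.

\begin{proposition}\label{crit}
Let $M_\eps=M+\eps M_1+\dots+\eps^dM_d$, where $\eps$ is an indeterminate and the $M_i$ are $n\times n$ matrices of linear forms in $R$. Write
\[ \det M_\eps=\sum_jD_j\,\eps^j,\qquad D_j\in R. \]
Suppose that for some $\ell\ge1$,
\begin{itemize}
\item[(a)] $D_0,\dots,D_{\ell-1}$ are zero as polynomials, and
\item[(b)] $D_\ell(u)=1$ for all nonzero $u\in\F_2^n$.
\end{itemize}
Then $\dim\Lambda_c\le2$ for all $c\ne0$.
\end{proposition}

\begin{proof}
We show by induction that for $j=1,\dots,\ell$ there are a vector $y\in R[\eps]^n$, linear in $a$, and a vector $\Phi_j$ of quadratic forms with
\begin{equation}\label{chain}
y\equiv a\bmod\eps\qquad\text{and}\qquad M_\eps y\equiv\eps^j\Phi_j\bmod\eps^{j+1}.
\end{equation}
For $j=1$ we take $y=a$. Suppose that \eqref{chain} holds for some $j\le\ell$. Multiplying by $\adj M_\eps$ gives
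\[ (\det M_\eps)\,y\equiv\eps^j\,a\,\pi^T\Phi_j\bmod\eps^{j+1}, \]
hence $D_j=\pi^T\Phi_j$ by (a). If $j<\ell$, then $\pi^T\Phi_j=0$, and Lemma \ref{syz}(ii) yields a vector $y'$ of linear forms with $My'=\Phi_j$. Then $y+\eps^jy'$ satisfies \eqref{chain} for $j+1$.

For $j=\ell$ we obtain $D_\ell=\pi^T\Phi_\ell$. By Lemma \ref{syz}(i) and (b),
\[ c^T\Phi_\ell(u)=D_\ell(u)=1\qquad\text{for all nonzero }u\in\Lambda_c . \]
So the quadratic form $c^T\Phi_\ell$ has no nontrivial zero on $\Lambda_c$, and Chevalley's theorem gives $\dim\Lambda_c\le2$.
\end{proof}

\subsection{Fixed vectors of the elements of a coset}

Let $H$ be a finite group, $G$ a normal subgroup, and $\Gamma$ a coset of $G$ which generates $H$. We recall two elementary facts.

First, if $H$ acts on a finite set, then the average number of fixed points of the elements of $\Gamma$ equals the number of $G$-orbits which are stable under $H$. Indeed, a point $x$ in such an orbit is fixed by exactly $|G_x|$ elements of $\Gamma$, and the other points are fixed by none. This count is familiar from the theory of exceptional polynomials, see \cite{fgs}. Second, every Sylow subgroup $P$ of $G$ is normalized by some element of $\Gamma$, since $H=G\,N_H(P)$ by the Frattini argument.

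\begin{lemma}\label{group}
Let $K$ be a finite $\F_2H$-module and $0\ne\xi\in K$. Suppose that the fixed space of every $g\in\Gamma$ is $\{0,\xi\}$. Let $S$ be a composition factor of $K$ in which some element of $\Gamma$ fixes a nonzero vector. Then $S$ is the trivial module $\F_2$.
\end{lemma}

\begin{proof}
Every $g\in\Gamma$ has a single Jordan block for the eigenvalue $1$ on $K$. Hence it has at most one on the subquotient $S$, and fixes at most one nonzero vector of $S$. The average number of nonzero fixed vectors in $S$ is a positive integer, so it is $1$. Thus every $g\in\Gamma$ fixes exactly one nonzero vector of $S$, and these vectors form one $H$-stable $G$-orbit $O$. The fixed spaces of $g$ on $S$ and on the dual module $S^*$ have the same dimension. So the same holds for $S^*$, with an orbit $O^*$.

Let $P$ be a Sylow $p$-subgroup of $G$ for an odd prime $p$, and let $g\in\Gamma$ normalize $P$. The element $\eta=\sum_{x\in P}x$ of $\F_2H$ is idempotent and commutes with $g$. As $\Gamma$ generates $H$, the vector $\xi$ is fixed by $H$, so $\xi\in\eta K$. Hence $1$ is not an eigenvalue of $g$ on $(1+\eta)K$. The same then holds on the subquotient $(1+\eta)S$ and on its dual $(1+\eta)S^*$. Therefore the fixed vectors of $g$ in $S$ and $S^*$ are fixed by $P$, and $p$ divides neither $|O|$ nor $|O^*|$. We conclude that $|O|$ and $|O^*|$ are powers of $2$.

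Now let $P$ be a Sylow $2$-subgroup of $G$, and let $g\in\Gamma$ normalize $P$. Since $|O|$ is a power of $2$, the group $P$ is transitive on $O$. So a linear form on $S$ which is fixed by $P$ is constant on $O$. As $O$ spans the simple module $S$, there is at most one such nonzero form. There is at least one, say $f$, because $P$ is a $2$-group. By uniqueness $g$ fixes $f$, so $f\in O^*$. Then $|O^*|$ is odd, hence $|O^*|=1$. Thus $H$ fixes $f$, and the simple module $S^*$ is trivial.
\end{proof}

We need a semilinear version. For an $\F_\sigma$-linear map $h$ of a finite $\F_\sigma$-space $K$, let $\mu(h,K)$ be the multiplicity of $1$ as a root of the characteristic polynomial of $h$ over $\F_\sigma$.

\begin{corollary}\label{semi}
In the situation of Lemma \ref{group}, let $K$ be a vector space over $\F_\sigma$, $\sigma=2^k$. Suppose that $G$ acts linearly, and that the elements of $\Gamma$ act semilinearly with respect to a generator of $\Gal(\F_\sigma/\F_2)$. Then there is an integer $\ell\ge1$ such that
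\begin{itemize}
\item[(i)] $\mu(h,K)\ge\ell$ for every $h\in H$ which acts $\F_\sigma$-linearly,
\item[(ii)] $\mu(g^k,K)=\ell$ for every $g\in\Gamma$.
\end{itemize}
\end{corollary}

\begin{proof}
Take a maximal chain of $H$-stable $\F_\sigma$-subspaces of $K$. Let $\ell$ be the number of its factors which are spanned by one $H$-fixed vector. Then (i) is clear. For (ii), let $T$ be a factor on which $g^k$ has the eigenvalue $1$. We have to show that $T$ is one of these $\ell$ factors.

By Galois descent applied to the fixed space of $g^k$, the element $g$ fixes some nonzero $x\in T$. Hence $g$ has the eigenvalue $1$ on some composition factor of the $\F_2H$-module $T$, and this factor is trivial by Lemma \ref{group}. The sum of the simple $\F_2G$-submodules of $T$ is an $H$-stable $\F_\sigma$-subspace, so it is $T$. Thus $T$ is a semisimple $\F_2G$-module with a trivial constituent, and the space $T^G$ of $G$-fixed vectors is nonzero. It is also an $H$-stable $\F_\sigma$-subspace, so $T^G=T$. Therefore $x$ is fixed by $H=\langle G,g\rangle$, and $T=\F_\sigma x$. This proves (ii), and $\ell\ge1$ because $g^k$ fixes $\xi$.
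\end{proof}

\section{The spectrum of APN-functions in several variables}
\label{spec}

From now on $F$ satisfies the hypotheses of Theorem \ref{main}, and $\Fb$ is an algebraic closure of $\F_q$. We regard $B$ as the polynomial map obtained from \eqref{shape} by replacing $X_s^{\sigma^i}X_{s'}^{\sigma^j}$ with $u_s^{\sigma^i}y_{s'}^{\sigma^j}+y_s^{\sigma^i}u_{s'}^{\sigma^j}$. It is $\F_\sigma$-bilinear and alternating. Its degree is at most $2\sigma^d$, and its degree in $y$ is at most $\sigma^d$. Powers of vectors are taken coordinatewise.

Since $B(u,cu)=0$ for $c\in\F_\sigma\cap\F_q$, the APN-property gives $\gcd(k,m)=1$. We put
\[ L=\F_{q^k}=\F_{\sigma^m}=\F_q\otimes_{\F_2}\F_\sigma,\qquad \Delta=\sigma^{r^2d(d+1)} . \]
By \eqref{range} we have $\sigma\ge4$, $\Delta\ge16$ and $q\ge\Delta^6$.

\subsection{The zeros of a generic derivative}

For $u\in\Fb^r$ we consider the $\F_\sigma$-space
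\[ Z(u)=\{y\in\Fb^r\,:\,B(u,y)=0\}. \]
For $0\ne u\in\F_q^r$ it is finite. Otherwise its identity component would be a connected unipotent group of positive dimension over $\F_q$. Such a group has at least $q$ rational points, whereas $Z(u)\cap\F_q^r=\{0,u\}$.

Let $\xi=(\xi_1,\dots,\xi_r)$ be a vector of indeterminates, let $\Omega\supset\Fb$ be an algebraic closure of $\F_q(\xi)$, and put
\[ K=\{y\in\Omega^r\,:\,B(\xi,y)=0\}. \]
The dimension of $Z(u)$ at $y=0$ is upper semicontinuous in $u$, so $K$ is finite as well. By Bezout's theorem its dimension $e$ over $\F_\sigma$ is at most $rd$.

Let $H$ and $G$ be the groups of permutations of $K$ induced by $\Aut(\Omega/\F_q(\xi))$ and $\Aut(\Omega/\Fb(\xi))$, respectively. Let $\Gamma\subset H$ be induced by the automorphisms which act on $\Fb$ as $x\mapsto x^q$. Then $G$ is normal in $H$ and acts $\F_\sigma$-linearly, and $\Gamma$ is a coset of $G$ which generates $H$. The elements of $\Gamma$ are semilinear with respect to $x\mapsto x^q$, which generates $\Gal(\F_\sigma/\F_2)$.

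The next lemma is an effective Chebotarev argument. We use the estimate of Cafure and Matera \cite[Theorem 7.1]{cm}: if $\mathcal X$ is an absolutely irreducible affine variety over $\F_q$ of dimension $r>0$ and degree $\delta$, and $q>2(r+1)\delta^2$, then
\begin{equation}\label{CM}
\big|\,|\mathcal X(\F_q)|-q^r\big|\le(\delta-1)(\delta-2)q^{r-1/2}+5\delta^{13/3}q^{r-1}.
\end{equation}
We also use two consequences of Bezout's inequality, see \cite{cm,hei}. A component of a set defined by $j$ equations of degree at most $\delta$ has degree at most $\delta^j$. An affine variety over $\Fb$ of dimension $j$ and degree $\delta$ has at most $\delta q^j$ points with coordinates in $\F_q$.

\begin{lemma}\label{cheb}
The fixed space of every $g\in\Gamma$ on $K$ is $\{0,\xi\}$.
\end{lemma}

\begin{proof}
Let $y_1,\dots,y_e$ be an $\F_\sigma$-basis of $K$, and write $g(y_i)=\sum_jg_{ij}y_j$ with $g_{ij}\in\F_\sigma$. Let $\mathcal X\subset\Fb^{r(e+1)}$ be the irreducible variety over $\Fb$ with generic point $(\xi,y_1,\dots,y_e)$. It has dimension $r$. As $K$ is finite, it is a component of the set
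\[ \{(u,v_1,\dots,v_e)\,:\,B(u,v_1)=\dots=B(u,v_e)=0\}, \]
so its degree is at most $(2\sigma^d)^{re}\le\Delta$.

Let $\gamma$ be the linear automorphism of $\Fb^{r(e+1)}$ which keeps $u$ and replaces $v_i$ by $\sum_jg_{ij}v_j$. Apply to the equations of $\mathcal X$ an automorphism of $\Omega/\F_q(\xi)$ which induces $g$ and acts on $\Fb$ as $x\mapsto x^q$. This shows that the $q$-th power map sends $\mathcal X$ onto $\gamma(\mathcal X)$. Hence $\mathcal X$ is stable under the semilinear bijection $\psi(P)=\gamma^{-1}(P^q)$. By Lang's theorem, $\Fb^{r(e+1)}$ has a basis of vectors fixed by $\psi$. In the corresponding coordinates $\mathcal X$ is defined over $\F_q$, and its rational points are the fixed points of $\psi$ on $\mathcal X$.

The points with $u=0$ or with $\F_\sigma$-dependent $v_1,\dots,v_e$ lie in at most $\sigma^e\le\Delta$ hyperplanes, none of which contains $\mathcal X$. They account for at most $\Delta^2q^{r-1}$ rational points. By \eqref{CM} and $q\ge\Delta^6$, the number of remaining rational points is at least
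\[ q^r\big(1-\Delta^{-1}-5\Delta^{-5/3}-\Delta^{-4}\big)>0 . \]
So there are $0\ne u\in\F_q^r$ and $\F_\sigma$-independent $v_1,\dots,v_e\in Z(u)$ with $v_i^q=\sum_jg_{ij}v_j$. The $\F_\sigma$-linear map $y_i\mapsto v_i$ is injective, and it sends the fixed vectors of $g$ into $Z(u)\cap\F_q^r=\{0,u\}$. Since $g$ fixes $\xi\in K$, the lemma follows.
\end{proof}

Hence Corollary \ref{semi} applies to $K$. {\it In the following, $\ell$ denotes the integer which it provides.} We next compare $K$ with the spaces $Z(u)$.

\begin{lemma}\label{special}
There is a nonzero polynomial $E\in\Fb[X_1,\dots,X_r]$ of degree at most $\Delta^3$ with the following property. Let $\kappa$ be $\F_q$ or $L$, and $u\in\kappa^r$. Then there are an automorphism $h$ of $\Omega/\kappa(\xi)$ which acts on $\Fb$ as $x\mapsto x^{|\kappa|}$, an $h$-stable $\F_\sigma$-subspace $K'\subset K$, and an $\F_\sigma$-linear map $\rho:K'\to Z(u)$ with $\rho(hy)=\rho(y)^{|\kappa|}$, such that
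\begin{itemize}
\item[(i)] if $Z(u)$ is finite, then $\rho$ is surjective,
\item[(ii)] if $E(u)\ne0$, then $K'=K$ and $\rho$ is injective.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathcal O$ be the integral closure of $\F_q[\xi]$ in $\Omega$. It is also the integral closure of the normal domains $\kappa[\xi]$ and $\Fb[\xi]$. Two homomorphisms $\mathcal O\to\Fb$ which agree on one of these domains differ by an automorphism of $\Omega$ fixing that domain, see \cite[Chapter V, \S2, no.~3]{bou}.

Extend the evaluation $\Fb[\xi]\to\Fb$ at $u$ to a homomorphism $\rho:\mathcal O\to\Fb$, and further to the localization $\mathcal O_{\mathfrak m}$ at its kernel $\mathfrak m$. The maps $\rho$ and $x\mapsto\rho(x)^{|\kappa|}$ agree on $\kappa[\xi]$. So there is $h\in\Aut(\Omega/\kappa(\xi))$ with $\rho(hx)=\rho(x)^{|\kappa|}$ for $x\in\mathcal O$. Then $h$ preserves $\mathcal O_{\mathfrak m}$ and acts on $\Fb$ as required. We put $K'=K\cap\mathcal O_{\mathfrak m}^r$ and apply $\rho$ coordinatewise.

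(i) Let $v\in Z(u)$, and let $\mathcal Y$ be a component of $\{B=0\}\subset\Fb^{2r}$ through $(u,v)$. Then $\dim\mathcal Y\ge r$, and $(u,v)$ is isolated in its fiber under the projection to the first $r$ coordinates. So this projection is dominant and $\dim\mathcal Y=r$. We can therefore write the coordinate ring of $\mathcal Y$ as $C=\Fb[\xi,y]$ with $y\in K$.

By Zariski's main theorem \cite[Tag 00Q9]{stacks}, $y=y'/f$, where $f$ and the coordinates of $y'$ lie in $C\cap\mathcal O$, and $f(u,v)\ne0$. Extend the evaluation at $(u,v)$ from $C\cap\mathcal O$ to $\mathcal O$. The extension agrees with $\rho$ on $\Fb[\xi]$, so it equals $\rho\circ\gamma$ for some $\gamma\in\Aut(\Omega/\Fb(\xi))$. Then $\gamma(y)=\gamma(y')/\gamma(f)$ lies in $K'$, and $\rho(\gamma(y))=v$.

(ii) Let $w$ be a nonzero coordinate of a vector $y\in K$. The variety with generic point $(\xi,y)$ is a component of $\{B=0\}$, so it has degree at most $(2\sigma^d)^r\le\Delta$. Projecting it, we see that $P(\xi,w)=0$ for an irreducible $P\in\Fb[X_1,\dots,X_r,W]$ of degree at most $\Delta$. As a polynomial in $W$, it has positive degree and a nonzero constant coefficient.

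Let $E$ be the product of the leading and the constant coefficients of these polynomials, taken over all $y$ and $w$. Then $\deg E\le2r\sigma^e\Delta\le\Delta^3$. Each $w$ and each $1/w$ is integral over $\Fb[\xi,1/E(\xi)]$. If $E(u)\ne0$, it follows that each $w$ is a unit of $\mathcal O_{\mathfrak m}$, which gives the claim.
\end{proof}

\subsection{Perturbing the Frobenius map}

We now construct the matrix $M_\eps$ for Proposition \ref{crit} by multiplying the map $y\mapsto y^\sigma$ with a parameter. A similar device is used in the arithmetic of Drinfeld modules, see \cite{atr}.

Write $B(u,y)=\sum_{j=0}^dC_j(u)\,y^{\sigma^j}$, where the $r\times r$ matrices $C_j(u)$ are $\F_\sigma$-linear in $u$. Fix $\theta\in\F_q$ of absolute trace $1$. On power series in $\eps$ we let Frobenius maps act on the coefficients only. We put
\[ \tau(y)=(1+\theta\eps)\,y^\sigma,\qquad M_\eps(u)=\sum_{j=0}^dC_j(u)\,\tau^j . \]
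For $u\in\F_q^r$ this is an $\F_2[\eps]$-linear operator on $\F_q[\eps]^r$. With respect to an $\F_2$-basis of $\V_n=\F_q^r$ it is given by a matrix as in Proposition \ref{crit}, and we write $\det M_\eps=\sum_jD_j\eps^j$ as there.

The same basis is an $\F_\sigma$-basis of $L^r$. For $u\in L^r$, the operator $M_\eps(u)$ on $L[\eps]^r$ is $\F_\sigma[\eps]$-linear, and it depends $\F_\sigma$-linearly on $u$. So its determinant over $\F_\sigma[\eps]$ is $\sum_jD_j(u)\eps^j$, where $D_j$ is evaluated at the $\F_\sigma$-coordinates of $u$. We write $\ord$ for the order of vanishing at $\eps=0$, with $\ord0=\infty$, and $\varphi$ for the $\F_\sigma$-linear map $y\mapsto y^{|L|}$.

\begin{lemma}\label{order}
Let $u\in L^r$, and let $Z$ be a finite $\varphi$-stable $\F_\sigma$-subspace of $Z(u)$. Then
\[ \ord\det M_\eps(u)\ge\mu(\varphi,Z), \]
and equality holds if $Z=Z(u)$.
\end{lemma}

\begin{proof}
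Choose $b=\sum_ib_i\eps^i\in\Fb[[\eps]]$ with $b_0=1$ and $b_i^\sigma+b_i=\theta b_{i-1}$ for $i\ge1$. Then $b^\sigma=(1+\theta\eps)b$. Hence $b\,\tau(y)=(by)^\sigma$, and
\[ b\,M_\eps(u)y=B(u,by). \]
Moreover $\varphi(b)=zb$, where
\begin{equation}\label{z}
z=\prod_{i=0}^{m-1}\big(1+\theta^{\sigma^i}\eps\big)\in\F_2[\eps],\qquad z\equiv1+\eps\bmod\eps^2 .
\end{equation}
A vector $y$ has coefficients in $L$ if and only if $w=by$ satisfies $\varphi(w)=zw$. So for every $N$, multiplication by $b$ identifies the kernel of $M_\eps(u)$ on $(L[\eps]/\eps^N)^r$ with the kernel of $\varphi-z$ on $Z(u)\otimes_{\F_\sigma}\F_\sigma[\eps]/\eps^N$. The latter contains the kernel of $\varphi-z$ on $Z\otimes_{\F_\sigma}\F_\sigma[\eps]/\eps^N$.

For a square matrix over $\F_\sigma[[\eps]]$, the Smith normal form shows that the $\F_\sigma$-dimension of the kernel modulo $\eps^N$ tends to the order of the determinant as $N\to\infty$. The determinant of $\varphi-z$ on $Z\otimes_{\F_\sigma}\F_\sigma[[\eps]]$ is the characteristic polynomial of $\varphi|_Z$ evaluated at $z$. By \eqref{z} its order is $\mu(\varphi,Z)$. Both assertions follow.
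\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We verify the two conditions of Proposition \ref{crit} for the integer $\ell$. The first step uses points with coordinates in $\F_\sigma$, and the second step uses points with coordinates in $\F_2$.

\medskip
\noindent{\it Step 1: $D_j$ is the zero polynomial for $j<\ell$.}
Let $u\in L^r$ with $E(u)\ne0$, and apply Lemma \ref{special}(ii) with $\kappa=L$. The automorphism $h$ fixes $\F_\sigma$, so it induces an $\F_\sigma$-linear element of $H$. By Lemma \ref{order} and Corollary \ref{semi}(i),
\[ \ord\det M_\eps(u)\ge\mu(\varphi,\rho(K))=\mu(h,K)\ge\ell . \]
Therefore
\begin{equation}\label{vanish}
E(u)D_j(u)=0\qquad\text{for all }u\in L^r\text{ and }j<\ell .
\end{equation}

To turn this into a polynomial identity we change coordinates. As $x\mapsto x^\sigma$ generates $\Gal(\F_q/\F_2)$, the $L$-linear forms
\[ A_{s,i}(x\otimes c)=c\,x_s^{\sigma^i},\qquad 1\le s\le r,\quad i\in\mathbb Z/m\mathbb Z, \]
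are a system of coordinates on $\F_q^r\otimes_{\F_2}L$. We have
\[ A_{s,i}(\tau y)=(1+\theta^{\sigma^i}\eps)A_{s,i+1}(y). \]
Hence in these coordinates the entries in row $(t,i)$ of the matrix of $M_\eps(u)$ are $L[\eps]$-linear combinations of those $A_{s,i+i'}(u)$ for which $X_s^{\sigma^{i'}}$ is a factor of a term of $F^{(t)}$. So each variable $A_{s,i}$ occurs in at most $\nu(F)$ rows. Consequently $D_j$, written as a polynomial $P_j$ in the $A_{s,i}$, has degree at most $\nu(F)\le\sigma-2$ in each variable.

For $u\in L^r=\F_q^r\otimes_{\F_2}\F_\sigma$ we have $A_{s,i}(u)=u_s^{\sigma^i}$, since both sides are $\F_\sigma$-linear in $u$ and agree on $\F_q^r$. Thus $D_j(u)=Q_j(u)$, where $Q_j\in L[X_1,\dots,X_r]$ arises from $P_j$ by substituting $X_s^{\sigma^i}$ for $A_{s,i}$, $0\le i<m$. By the uniqueness of expansions in base $\sigma$, distinct monomials of $P_j$ give distinct monomials of $Q_j$. Furthermore
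\[ \deg_{X_s}Q_j\le(\sigma-2)\frac{|L|-1}{\sigma-1},\qquad \deg E\le\Delta^3\le q\le\sigma^{m-1}\le\frac{|L|-1}{\sigma-1}. \]
So $EQ_j$ has degree less than $|L|$ in each variable. For $j<\ell$ it vanishes on $L^r$ by \eqref{vanish}, hence it is the zero polynomial. It follows that $Q_j=0$, $P_j=0$ and $D_j=0$.

\medskip
\noindent{\it Step 2: $D_\ell(u)=1$ for all nonzero $u\in\F_q^r$.}
The space $Z(u)$ is finite. We apply Lemma \ref{special}(i) with $\kappa=\F_q$. Now $h$ induces an element $g\in\Gamma$, and $\rho:K'\to Z(u)$ is surjective with $\rho\circ g^k=\varphi\circ\rho$. By Lemma \ref{order} and Corollary \ref{semi}(ii),
\[ \ord\det M_\eps(u)=\mu(\varphi,Z(u))\le\mu(g^k,K')\le\mu(g^k,K)=\ell . \]
With Step 1 this gives $D_\ell(u)\ne0$.

\medskip
Proposition \ref{crit} now shows that $\dim\Lambda_c\le2$ for all $c\ne0$. The remaining assertions follow from the count at the beginning of Section \ref{tools}.
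\end{proof}

We remark that $\ell$ can be arbitrarily large, so the induction in Proposition \ref{crit} is needed. For the Gold function $X^{\sigma+1}$ on $\F_{q^r}$ with $\gcd(k,rm)=1$, we have $M_\eps(u)y=u^\sigma y+(1+\theta\eps)uy^\sigma$. The determinant is the absolute norm of $u$ multiplied by $1+z^r$. Hence $\ell$ is the largest power of $2$ dividing $r$.

\subsection{Known classes and the univariate form}

Taniguchi's function
\[ \big(XY,\ X^{\sigma^3+\sigma^2}+\alpha X^{\sigma^2}Y^\sigma+\beta Y^{\sigma+1}\big) \]
is of the form \eqref{shape} with $\nu(F)=3$. Up to linear equivalence, Carlet's functions \cite{C11} have $\nu(F)=3$ as well. G\"olo\u{g}lu's two classes \cite{gol} have $\nu(F)\le4$, and the triprojective functions \cite{gk3} have $\nu(F)\le6$. For all of them the first condition in \eqref{range} holds as soon as $k\ge3$. The point of Theorem \ref{main} is not these particular cases, but that it applies equally to any APN-function obtained by changing coefficients, adding terms or using more variables, as long as \eqref{range} holds.

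Many classes are given in univariate form, with exponents built from $\sigma$ and the order of a subfield of small index. They are covered as follows.

\begin{corollary}
Let $q=2^m$ and $\sigma=2^k$, where $2^k\ge r(d+1)+2$, $m\ge6r^2d(d+1)k$ and $rm$ is even. Then every APN-function on $\F_{q^r}$ of the form
\[ F(X)=\sum_{s,t=0}^{r-1}\ \sum_{i,j=0}^dc_{s,t,i,j}\,X^{q^s\sigma^i+q^t\sigma^j},\qquad c_{s,t,i,j}\in\F_{q^r}, \]
has the classical spectrum.
\end{corollary}

\begin{proof}
Let $\beta_1,\dots,\beta_r$ be a basis of $\F_{q^r}$ over $\F_q$. For $X=\sum_vX_v\beta_v$ with $X_v\in\F_q$ we have $X^{q^s\sigma^i}=\sum_vX_v^{\sigma^i}\beta_v^{q^s\sigma^i}$. So in this basis $F$ is of the form \eqref{shape}, with $\nu(F)\le r(d+1)$.
\end{proof}

\begin{corollary}
Fix $r$, $d$ and $k$ with $2^k\ge r(d+1)+2$. Among the APN-functions of the form \eqref{shape} in even dimension, taken over all $m$ and all coefficients, only finitely many have a non-classical spectrum.
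\end{corollary}

\begin{proof}
By Theorem \ref{main}, such a function has $m<6r^2d(d+1)k$.
\end{proof}

The APN-property cannot be omitted from Theorem \ref{main}. For even $m$ and $\gcd(k,m)=1$, the function $(XY,X^{\sigma+1}+Y^{\sigma+1})$ has $4$-plateaued components, see \cite{akm}. So the conclusion does not follow from the degrees of the equations for $\Lambda_c$ alone.

Finally we point out what remains open. The condition $2^k\ge\nu(F)+2$ is essential only in Step 1, where vanishing on $\F_\sigma$-points is turned into a polynomial identity. We do not know whether the theorem holds without it. Our proof also needs $k$ and $d$ to be small compared to $m$. This excludes the Zhou--Pott functions with an unrelated second exponent, and the classes with trace terms considered in \cite{cal}. An infinite class with a non-classical spectrum, if there is one, has to lie outside the range \eqref{range} in each of its representations.

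\end{document}
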